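\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=\arabic*.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ub}{\overline{U}_w}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Uniform asymptotics of the Bessel functions on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bessel functions $K_w(y,\mu,\delta)$ are the kernels of the Kuznetsov formula on $GL(n)$. Buttcane determined, conditionally, their leading terms as $y\to0$ with $\mu$ fixed. For every $n$ and every relevant Weyl element, we prove an unconditional asymptotic expansion which is uniform in $y$ and $\operatorname{Im}\mu$ away from an explicit discriminant. The coordinates of $y$ may have unrelated sizes, and $\mu$ may lie on the walls of the Weyl chamber. On the rest of the parameter space we give a normal form, which yields a bound for all $y$ with the optimal exponent.
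\end{abstract}

\maketitle

\section{Introduction}

Three kinds of asymptotic formula make the classical Bessel functions usable in number theory: the power series at the origin, Hankel's expansion at infinity, and the expansions of Debye and Olver \cite{Olver}, in which the order and the argument grow together. The last kind is the one needed when the Kuznetsov formula is applied to forms of large eigenvalue.

On $GL(n)$ the Kuznetsov formula has one kernel $K_w(y,\mu,\delta)$ for each relevant Weyl element $w$. Buttcane \cite{BuI} laid out a conjectural theory of these functions. His main result, the Asymptotics Theorem, is of the first kind: assuming three conjectures, it expresses the leading coefficients as $y\to0$, for fixed $\mu$, as products of gamma factors. He also asked for expansions of Olver's type and for a description of the functions in all regions of $(y,\mu)$, a task he found daunting already for $n=3$.

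Since then, Buttcane \cite{BuII} has constructed the functions for $n=4$, and Kim \cite{Kim} has given oscillatory and Mellin--Barnes integrals for all $n$. Away from small $y$, the published results known to us concern special cases. Qi \cite{Qi} expands the Voronoi kernels at large argument. Blomer and Buttcane \cite{BB} estimate the $GL(3)$ transforms for $\mu$ in generic position. For the spherical Whittaker function, which is the long-element function at positive $y$, Brumley and Templier \cite{BT} study the stationary points for regular $\mu$ and find caustics on $GL(3)$, and Felber and T\'oth \cite{FT} give upper bounds for well-spaced $\mu$.

We treat all $n$, all $w$, all signs and all relative sizes of the parameters, for bounded $\operatorname{Re}\mu$. This includes every family of fixed weight in \cite{BuI}. The steps are:
\begin{enumerate}
\item Write $K_w$ as an oscillatory integral whose critical points solve an explicit polynomial system.
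\item Reduce this integral, one scale at a time, to compactly supported ones. This is the Normal Form Theorem, and it needs no hypothesis on $y$ or $\operatorname{Im}\mu$.
\item Show that stationary phase applies off the discriminant of the system, and that the large parameter is the distance from $\operatorname{Im}\mu$ to the discriminant. This is the Uniform Asymptotics Theorem, our main result.
\end{enumerate}
We do not treat weights tending to infinity, nor do we classify the singularities on the discriminant. The implied constants come from a compactness argument and are not computed.

The results are stated in Section \ref{sect:Thms}. Sections \ref{sect:Back}, \ref{sect:Decomp} and \ref{sect:Asymp} prove the main theorems, and Sections \ref{sect:Little} and \ref{sect:Bound} their consequences.

\subsection{A technical note}
Ordinary stationary phase does not suffice, because the domain is not compact and the Hessian has eigenvalues of many sizes. For the long element of $GL(3)$ with $y_1$ very large, one variable oscillates at frequency $|y_1|^{1/2}$. What remains resembles the Bessel integral of a \emph{different} Weyl element, at an argument of size $|y_1|^{1/2}|y_2|$. A cluster among the $\mu_j$ similarly leaves a Bessel integral on a smaller group. The first phenomenon is the analogue of the $p$-adic germ expansions of Jacquet and Ye \cite{JY}. Lemma \ref{lem:Step} treats both at once, by a chart of the flag variety in which the degenerating part of $y$ acts linearly.

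\section{Some Notation}

We follow \cite{BuI}, but take $G=GL(n,\R)$, so that $\mu\in\C^n$ is unrestricted. Write
\[ \mu=\nu+2\pi i t,\qquad \nu,t\in\R^n. \]
Throughout, $\nu$ lies in a fixed bounded set, on which constants may depend, as they may on $n$. The letter $A$ denotes such a constant, and $B$ an arbitrarily large integer.

Let $U$ be the upper unipotent group, $B^-$ the lower triangular group, and $\fr b$ the upper triangular matrices. Gothic letters denote Lie algebras. For triangular $b$ and $\delta\in\{0,1\}^n$ put
\[ p_\mu(b)=\prod_j|b_{jj}|^{\mu_j},\qquad \chi_{\mu,\delta}(b)=p_\mu(b)\prod_j\sgn(b_{jj})^{\delta_j},\qquad \rho_j=\tfrac{n+1}2-j. \]
Let $f=\sum_jE_{j+1,j}$, $s(x)=\Tr(fx)$, $e(z)=e^{2\pi iz}$, and $\psi(x)=e(s(x))$ on $U$.

Fix a composition $n=r_1+\dots+r_\ell$ with $\ell\ge2$, and put $\hat r_i=r_1+\dots+r_i$ and $m_i=r_i+r_{i+1}$. The relevant Weyl element $w$ is the block antidiagonal matrix with blocks $I_{r_1},\dots,I_{r_\ell}$, read from the top right. Let $L=\prod GL(r_i)$ be block diagonal, $N$ and $N^-$ the block upper and lower unipotent groups, and
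\[ U_L=U\cap L,\qquad U_w=w^{-1}U_Lw,\qquad \Ub=w^{-1}N^-w,\qquad d=\dim N. \]
The argument $y$ lies in the center $Y_w$ of $L$. We write $q_i$ for the ratio of its entries on the $i$-th and $(i+1)$-st blocks; this is $y_{\hat r_i}$ in \cite{BuI}.

Regard $E=U\times\Ub$ as a vector space with points $\x=(x,u)$, using the entries above the diagonal. Set
\[ X_y=\{(x,u)\in E: x^{-1}ywu\in B^-\}. \]
This is parametrized by $u$ outside a hypersurface. Let $\gamma$ be the diagonal part of $x^{-1}ywu$, and put
\begin{gather*}
S_0(\x)=s(x)-s(u),\qquad \Phi=S_0+\sum_jt_j\log|\gamma_j|,\\
\omega=p_\rho(\gamma y^{-1})\,du,\qquad \mathcal I_y(a)=\int_{X_y}a\,\chi_{\mu,\delta}(\gamma)\,\omega .
\end{gather*}
At complex points we use local holomorphic branches of $\Phi$ and $\omega$.

If $d_1,d_2$ are diagonal and $y'=d_1ywd_2^{-1}w^{-1}\in Y_w$, then
\begin{equation}\label{eq:Torus}
(x,u)\mapsto(d_1xd_1^{-1},d_2ud_2^{-1})
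\end{equation}
maps $X_y$ onto $X_{y'}$, multiplies $\gamma$ by $d_1d_2^{-1}$, and preserves $\omega$. Give the $(j,k)$ entries of $x$ and $u$ weight $k-j$. The maps \eqref{eq:Torus} can rescale the coordinates of weight one independently. The case $d_1=d_2=\diag(\lambda^{\rho_j})$ is the \emph{dilation} $\x\mapsto\lambda\cdot\x$, $y\mapsto\lambda\cdot y$. It multiplies $S_0$ by $\lambda$ and $q_i$ by $\lambda^{m_i}$. Let $|\x|$ be a smooth homogeneous norm. A \emph{shell of radius $\varrho$} is the piece $|\x|\asymp\varrho$ of a smooth dyadic partition of unity. A \emph{cutoff} is a smooth, compactly supported function equal to $1$ near the origin.

\section{The Theorems and Their Consequences}\label{sect:Thms}

We first need the functions to exist. Let $W_\varphi$ be the Jacquet--Whittaker function of a smooth vector $\varphi$ in the principal series with parameters $(\mu,\delta)$.

\begin{prop}\label{prop:Exist}
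There is a function $K_w(y,\mu,\delta)$, entire in $\mu$ and invariant under simultaneous permutations of $\mu$ and $\delta$, such that for every cutoff $\vartheta$ on $\Ub$,
\begin{equation}\label{eq:KDef}
\lim_{\Lambda\to\infty}\int_{\Ub}\vartheta(\Lambda^{-1}\cdot u)W_\varphi(ywu)\overline{\psi(u)}\,du=K_w(y,\mu,\delta)W_\varphi(I).
\end{equation}
For fixed $y$ and $\varphi|_{O(n)}$, the integrals are polynomially bounded in $\mu$, uniformly in $\Lambda\ge1$. For every cutoff $\vartheta$ on $E$,
\begin{equation}\label{eq:Direct}
K_w^*(y,\mu,\delta):=p_{-\rho}(y)K_w(y,\mu,\delta)=\lim_{\Lambda\to\infty}\mathcal I_y\big(\vartheta(\Lambda^{-1}\cdot\x)\,e(S_0)\big).
\end{equation}
\end{prop}

Integrating \eqref{eq:KDef} against a rapidly decaying function of $\mu$ gives the identity which defines $K_w$ in \cite[Section 4]{BuI}. The integral \eqref{eq:Direct} was proposed in \cite[Section 5.5.1]{BuI}. Kim \cite{Kim} proved a differently regularized version for $\nu=0$, assuming that the kernel exists. For us the proposition is only a preliminary. By the symmetry, we assume from now on that $t_1\le\dots\le t_n$.

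Let $P=(P_1,\dots,P_\ell)$ be monic polynomials in $z$ of degrees $r_1,\dots,r_\ell$. Define $Q(P,q)=Q_\ell$ by
\[ Q_0=1,\qquad Q_1=P_1,\qquad Q_{i+1}=P_{i+1}Q_i-q_iQ_{i-1}, \]
and consider the $n$ equations in the $n$ coefficients of $P$
\begin{equation}\label{eq:System}
Q(P,q)=\prod_{j=1}^n(z-t_j).
\end{equation}
Let $\J_P=\J(P,q)$ be their Jacobian determinant. There are $n!/\prod r_i!$ complex solutions, counted with multiplicity. The \emph{discriminant} $D(q,t)=\prod_P\J_P$ is a polynomial.

\begin{prop}\label{prop:Crit}
For complex $y$ and $t$, the complex critical points of $\Phi$ on $X_y$ correspond bijectively to the solutions of \eqref{eq:System}. For real $y$ and $t$, real points correspond to real solutions. The Hessian determinant relative to $\omega$ is $\pm\J_P$. The derivative of the critical value with respect to the logarithm of the $i$-th block entry of $y$ is the sum of the roots of $P_i$.
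\end{prop}

The system \eqref{eq:System} presents the equivariant quantum cohomology of a partial flag variety \cite{AS}, and the bijection is a case of the mirror construction of Givental and Rietsch \cite{Rietsch}. We include a proof because we need it in a form that survives at $q_i=0$.

Write $\gamma_P$ for the value of $\gamma$ at the critical point $P$. For real $P$, write $\Phi_P$ for the critical value and $\sigma_P$ for the signature of the Hessian. Let $c_0(P)=1,c_1(P),\dots$ be the successive terms, divided by the first, of the formal stationary phase series of $\int\chi_{\nu,\delta}(\gamma)e(\Phi)\omega$ at $P$.

Call $(q,t)$ \emph{$\eta$-regular} if $D((q_ie^{\zeta_i})_i,t)\ne0$ for all complex $|\zeta_i|\le\eta$. Define
\[ R=R(q,t)=\min\{\|t'-t\|: t'\in\C^n,\ D(q,t')=0\}. \]

\begin{thm*}[Uniform Asymptotics]
Fix $0<\eta<1$ and $B\ge1$. There is $R_0$ such that for all $\delta$ and all $\eta$-regular $(q,t)$ with $R\ge R_0$,
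\begin{equation}\label{eq:Main}
\begin{aligned}
K_w^*(y,\mu,\delta)={}&\sum_{P\text{ real}}\frac{\chi_{\nu,\delta}(\gamma_P)\,e(\Phi_P+\sigma_P/8)}{|\J_P|^{1/2}}\sum_{k<B}c_k(P)\\
&+O\Big(R^{-B}\sum_{P}\frac{p_\nu(\gamma_P)}{|\J_P|^{1/2}}\Big),
\end{aligned}
\end{equation}
and $c_k(P)\ll R^{-k}$ for $k<B$. The last sum is over all complex solutions of \eqref{eq:System}. The implied constants and $R_0$ depend only on $n$, $\eta$, $B$ and the bound for $\nu$.
\end{thm*}

For $n=2$ we have $\J_P^2=(t_1-t_2)^2-4q_1$. Then \eqref{eq:Main} contains the expansions of Hankel and Debye, and $\eta$-regularity excludes the turning point. The hypotheses remain mild in every rank:

\begin{prop}\label{prop:Range}
\begin{enumerate}
\item For every $t$ and every dyadic box of $q$, the proportion of the box on which $(q,t)$ is not $\eta$-regular is $O_n(\eta)$.
\item If $(q,t)$ is $\eta$-regular, then $R\gg_\eta\min_{j\ne k}|t_j-t_k|$. If also
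\[ \Upsilon(y):=\min_{k\in\{\hat r_1,\dots,\hat r_{\ell-1}\}}\Big(\frac{|y_{11}\cdots y_{kk}|}{|\det y|^{k/n}}\Big)^{\frac1{k(n-k)}} \]
is at least $t_n-t_1$, then $R\gg_\eta\Upsilon(y)$.
\end{enumerate}
\end{prop}

For fixed $\mu$ we thus get a complete expansion at $\eta$-regular points as $\Upsilon(y)\to\infty$, even if some $q_i$ tend to zero. On $GL(3)$, the quantity $\Upsilon$ appears in \cite{BB}. At the other end of the range we meet the Asymptotics Theorem.

\begin{cor}\label{cor:Small}
Suppose $\nu=0$, all $|t_j-t_k|\asymp T$ for $j\ne k$ with $T$ large, and $\theta=\max_i|q_i|T^{-m_i}$ is small enough. Let $\pi=(\pi_1,\dots,\pi_\ell)$ run over the ordered partitions of $\{1,\dots,n\}$ with $|\pi_i|=r_i$, and let $\mu^\pi$ be the corresponding rearrangement of $\mu$. Then
\begin{gather*}
K_w^*(y,\mu,\delta)=\sum_\pi C_\pi\,p_{\mu^\pi}(y)\,e(\Xi_\pi)+O\big(T^{-d/2}(\theta+T^{-1})\big),\\
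\Xi_\pi=-\sum_{i=1}^{\ell-1}q_i\sum_{j\in\pi_i}\ \prod_{j\ne k\in\pi_i\cup\pi_{i+1}}\frac1{t_j-t_k}+O(T\theta^2).
\end{gather*}
Here $C_\pi$ depends only on $\mu$, $\delta$ and the signs of $y$, and $|C_\pi|=\prod|t_j-t_k|^{-1/2}$ over the pairs $j<k$ in different parts of $\pi$.
\end{cor}

So in generic position the first-term asymptotics persist while $q_i=o(T^{m_i-1})$. After a correction of the phase they persist while $q_i=o(T^{m_i})$. Under the hypotheses of the Asymptotics Theorem, comparing characters as $q\to0$ for generic $t$ identifies the $C_\pi$ with its coefficients, up to sign characters and a factor $1+O(1/T)$.

Two regions remain: the neighborhood of the discriminant, and bounded $R$. Informally, the Normal Form Theorem says: \textit{in every region, $K_w^*$ is a finite sum of compactly supported oscillatory integrals with isolated critical points, whose amplitudes are, to leading order, products of Bessel functions with bounded arguments and bounded spectral parameters.} The full statement needs more notation and is given in Section \ref{sect:Normal}. It implies a bound with no excluded region.

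\begin{thm}\label{thm:Bound}
Let $n\ge3$, $\nu=0$, and
\[ T=\max\Big\{1,\ t_n-t_1,\ \max_i|q_i|^{1/m_i}\Big\},\qquad \kappa=\min\Big\{n-\max_ir_i,\ \min_ir_ir_{i+1}\Big\}. \]
Then for all $y\in Y_w$,
\[ K_w(y,\mu,\delta)\ll p_\rho(y)\,T^{-\kappa/2}\log^A\Big(2+T+\sum_i|q_i|^{-1}\Big). \]
If $|t_j-t_k|\ge1$ for all $j\neq k$, the logarithm may be omitted. Even then, the exponent $\kappa/2$ cannot be increased for any $w$.
\end{thm}

\section{Background}\label{sect:Back}

\subsection{The polynomial system}
Give $z$ weight $1$ and $q_i$ weight $m_i$. The map $(P,q)\mapsto(Q,q)$ is homogeneous, and only the origin maps to the origin. It is therefore finite, flat and surjective. At $q=0$ it is multiplication of polynomials, so its degree is $n!/\prod r_i!$. The norm $D$ of $\J$ is a homogeneous polynomial. For each $q$, the top-weight part of $\J(\cdot,q)$ is $\pm\prod_{i<k}\operatorname{Res}(P_i,P_k)$, so $\J(\cdot,q)$ is not constant.

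\begin{lem}\label{lem:Generic}
For every $t$, the polynomial $D(\cdot,t)$ is not zero.
\end{lem}
\begin{proof}
By homogeneity we may take $t=0$. We induct on $\ell$, starting from the trivial case $\ell=1$. Put $q_1=1$. As $z^{m_1}+1$ is squarefree, the map $(P_1,P_2)\mapsto Q_2$ has $\binom{m_1}{r_1}$ local inverses near $Q_2=z^{m_1}$, and each has $P_1(0)\ne0$. This settles $\ell=2$. For $\ell\ge3$, take $Q_2,P_3,\dots,P_\ell$ as the unknowns and multiply $z$ and their roots by $h$. Put $q_2=h^{\hat r_3}q_2'$ and $q_i=h^{m_i}q_i'$ for $i>2$. At $h=0$ the rescaled system is that of $(m_1,r_3,\dots,r_\ell)$ with parameters $(P_1(0)q_2',q_3',\dots)$. For generic $q'$ its solutions are simple, so they persist for small $h$. This gives $n!/\prod r_i!$ simple solutions.
\end{proof}

\subsection{Pairs of flags}
Let $o$ be the base point of $G/B^-$. The map $(l,x,u)\mapsto(lxo,lwuo)$ identifies $U_L\times E$ with an open set of pairs of flags. There $U_L\times X_y$ is the graph $\{(yh,h)\}$. A \emph{kernel} is a smooth function on $G\times G$ with
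\[ \phi(g_1b_1,g_2b_2)=p_\rho(b_1b_2)\chi_{\mu,\delta}(b_1b_2^{-1})\phi(g_1,g_2),\qquad b_1,b_2\in B^-. \]
Then $h\mapsto\phi(yh,h)$ is a density on $G/B^-$, and we put
\[ \langle\phi\rangle_y=p_{-\rho}(y)\int_{G/B^-}\phi(yh,h)\,dh=\mathcal I_y\Big(\int_{U_L}\phi(lx,lwu)\,dl\Big). \]
Write $x=l_xn_x$ with $l_x\in U_L$ and $n_x\in N$. Integrating a density over the two cells $Uo$ and $ywUo$ shows that $dn_x=p_{2\rho}(\gamma)du$ on $X_y$. Hence
\begin{equation}\label{eq:Mean}
\omega^2=p_{-2\rho}(y)\,dn_x\,du .
\end{equation}

Given a function $S$ on $E$ and $\tau\in\C^n$, put
\[ \tilde S(lxb_1,lwub_2)=S(x,u)+\sum_j\tau_j\log(b_{1,jj}/b_{2,jj}), \]
with absolute values at real points. Define matrices $\xi_1,\xi_2$, depending on the pair of flags, by
\[ \tfrac{d}{dh}\tilde S(e^{hZ_1}g_1,e^{hZ_2}g_2)\big|_{h=0}=\Tr(\xi_1Z_1-\xi_2Z_2). \]
Each $g_i^{-1}\xi_ig_i$ is lower triangular with diagonal $\tau$. The \emph{moment equations} of $(S,q,\tau)$ are the block identities
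\begin{equation}\label{eq:Moment}
(\xi_1)_{ik}=q_{ik}(\xi_2)_{ik},\qquad(\xi_2)_{ki}=q_{ik}(\xi_1)_{ki}\qquad(i\le k),
\end{equation}
where $q_{ik}=q_i\cdots q_{k-1}$. They are $U_L$-invariant, so they are equations on $E$, and they make sense when some $q_i=0$. They say that $F_Z:=Z\tilde S$ vanishes for the vector fields
\begin{equation}\label{eq:Fields}
Z=(q_{ik}Z_0,Z_0)\quad\text{and}\quad Z=(Z_0^T,q_{ik}Z_0^T),
\end{equation}
where $Z_0$ is a matrix unit in the block $(i,k)$, $i\le k$. These fields satisfy $Z_1=\Ad(y)Z_2$, so $\langle Z\phi\rangle_y=0$.

\begin{lem}\label{lem:Moment}
For all $q\in\C^{\ell-1}$, the scheme of solutions in $E$ of the moment equations of $(S_0,q,\tau)$ is isomorphic to $\{P:Q(P,q)=\prod(z-\tau_j)\}$. Here $P_i$ is the characteristic polynomial of $(\xi_1)_{ii}$. For $q=0$ and $\tau=0$, the origin is the only solution.
\end{lem}
\begin{proof}
Every $\xi\in f+\fr b$ is conjugate to the companion matrix of its characteristic polynomial by a unique element of $U$, whose columns are $e_1,\xi e_1,\dots$. This gives Kostant's isomorphism \cite{Kostant} of $f+\fr b$ with $U\times\{\text{monic polynomials}\}$, and it is defined over $\Z$.

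For $S_0$ we have $\xi_i=g_i(f+\tau)g_i^{-1}$, with $g_1=lx\in U$ and $g_2=lwu\in wU$. Thus $U_L\times E$ is the set of pairs $\xi_1\in f+\fr b$, $\xi_2\in w(f+\fr b)w^{-1}$ with characteristic polynomial $\prod(z-\tau_j)$. The equations \eqref{eq:Moment} equate the diagonal blocks of $\xi_1$ and $\xi_2$ and prescribe all other blocks. In particular, the part of $\xi_1$ in $\fr n$ is $\sum_iq_iE_{\hat r_{i-1}+1,\hat r_{i+1}}$. Expanding the determinants, both characteristic polynomials equal $Q(P,q)$. Now apply Kostant's isomorphism to $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Crit}]
View $\Phi$ as a $U_L$-invariant function of the first flag. Its derivative along $Z\in\fr g$ is $\Tr(Z(\xi_1-y\xi_2y^{-1}))$, with $\tau=t$. If $\xi_1=y\xi_2y^{-1}$, the pair lies on the graph automatically, since a cyclic matrix has only one stable flag with a given sequence of eigenvalues. So Lemma \ref{lem:Moment} gives the bijection. The derivative in $y$ along a central $Z\in\fr l$ is $\Tr(Z\xi_1)$, which gives the last claim.

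The part of $\xi_2$ in $\fr n$ is constant, so the Hessian pairs $Z\in\fr n$ and $Z'\in\fr n^-$ to $\Tr(Z'[Z,\xi_1])$. These two frames have volume one for $dn_x$ and $p_{-2\rho}(y)du$ respectively. By \eqref{eq:Mean}, we need the determinant of this pairing. Put $\mathcal T=\fr b/[\fr u_L,\xi_1]$. Kostant's isomorphisms for $G$ and $L$ give exact sequences
\[ 0\to\fr n\xrightarrow{[\cdot,\xi_1]}\mathcal T\xrightarrow{dQ}\C^n\to0,\qquad 0\to\C^n\to\mathcal T\to\fr n\to0, \]
where the last map takes the part in $\fr n$ and its kernel has coordinates $dP$. Both sequences respect volumes up to sign, as the isomorphisms are defined over $\Z$. So the composites $\fr n\to\fr n$ and $\C^n\to\C^n$ have the same determinant up to sign, namely $\pm\J_P$.
\end{proof}

\subsection{Two estimates}
Call $t$ \emph{spaced} if $|t_j-t_k|\ge1$ for $j\ne k$. Let $\mathcal N(y)$ be the maximum of $p_{\nu'}(y)$ over the permutations $\nu'$ of $\nu$, and let $\mathcal L(y)=1+\sum|\log|q_i||$. Write $\|\phi\|_k$ for the $C^k$ norm on $O(n)\times O(n)$.

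\begin{lem}\label{lem:Trivial}
If $q$ is bounded, then $\langle\phi\rangle_y\ll\mathcal N(y)\mathcal L(y)^A\|\phi\|_0$. If also $t$ is spaced, then $\langle\phi\rangle_y\ll\mathcal N(y)(1+\|t\|)^A\|\phi\|_A$.
\end{lem}
\begin{proof}
For $k\in O(n)$ write $yk\in O(n)b$ with $b\in B^-$. Weyl's inequalities between eigenvalues and singular values give $p_\nu(b)\le\mathcal N(y)$. Harish-Chandra's estimate $\int p_\rho(b)\,dk\ll p_\rho(y)\mathcal L(y)^A$ \cite[Section 4.5]{Wallach} gives the first bound.

The second follows by his method of constant terms. Join a compact set to $y$, modulo scalars, by the path $y(h)$ with $|q_i(h)|=\max(|q_i|,e^{-h})$, $h\ge0$. It has fewer than $\ell$ segments. On one of them, let $M\supset L$ be the block diagonal group whose blocks are separated by the moving $q_i$, and let $Z$, central in $\fr m$, be the direction of the path. Let $\fr g$ act on the first variable of $\phi$. For $Z'\in\fr n_M^-$, \eqref{eq:Fields} and the first bound give
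\begin{equation}\label{eq:Gain}
\langle Z'\phi\rangle_{y(h)}\ll e^{-h}(1+h)^A\mathcal N(y(h))(1+\|t\|)\|\phi\|_1 .
\end{equation}

Modulo such derivatives, the center of $U(\fr m)$ acts through the algebra of functions on the finite set $W\mu/W_M$. Lagrange interpolation lifts its idempotents to elements $\mathsf e_\pi$ with sum $1$. Since $t$ is spaced, their coefficients are polynomially bounded in $t$. So are the coefficients of the relations they satisfy, because the center of $U(\fr m)$ is free over that of $U(\fr g)$. Therefore $(\frac d{dh}-\mu^\pi(Z))\langle\mathsf e_\pi\phi\rangle_{y(h)}$ obeys \eqref{eq:Gain}, with $(1+\|t\|)^A\|\phi\|_A$ as the last two factors.

Let $\nu^-$ be the increasing rearrangement of $\nu$. Then $\mathcal N\asymp p_{\nu^-}$ on the path, and $\operatorname{Re}\mu^\pi(Z)\le\nu^-(Z)$. Integrate the differential equation and induct on the segments.
\end{proof}

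Put $\mathcal M(y)=\mathcal N(y)$ if $t$ is spaced, and $\mathcal M(y)=\mathcal N(y)\mathcal L(y)^A$ otherwise. Dilation by $\varrho^{-1}$, with $\varrho\ge2$, changes $\mathcal M$ by a factor $\varrho^{O(1)}$.

\begin{lem}\label{lem:Nonstat}
Let $\varrho\ge1$, and let $q$ and $\tau=t/\varrho$ be bounded. Let $a$ and the real function $S$ be bounded in $C^\infty$ on a fixed compact subset of $E$ which supports $a$. If $\sum F_Z^2\gg1$ on the support of $a$, then $\mathcal I_y(a\,e(\varrho S))\ll\varrho^{-B}\mathcal M(y)$.
\end{lem}
\begin{proof}
Multiply $a$ by a bump function of $l\in U_L$ with integral one. The integral becomes $\langle\tilde a\,e(\varrho\tilde S)\rangle_y$, where $\tilde a$ is a kernel with parameters $(\nu,\delta)$. Since $\langle Z\phi\rangle_y=0$, we may replace $\tilde a$ by
\[ -\frac1{2\pi i\varrho}\sum_ZZ\Big(\frac{F_Z\,\tilde a}{\sum_{Z'}F_{Z'}^2}\Big). \]
Repeat this, and apply Lemma \ref{lem:Trivial}.
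\end{proof}

Both lemmas extend to products of such integrals, one factor at a time.

\subsection{Proof of Proposition \ref{prop:Exist}}
Let $\mathcal F$ be a continuous functional on the principal series which transforms under $w^{-1}Uw$ by a character equal to $\psi$ on $U_w$. Put $\mathcal W_\varphi(u)=\mathcal F(u\varphi)\overline{\psi(u)}$ on $U_w\backslash U=\Ub$. For $Z=E_{j+h,j}\in w^{-1}\fr nw$, write $u^{-1}Zu=Z_++Z_-$ with $Z_+\in\fr u$ and $Z_-\in\fr b^-$. For a constant $c_Z$, equivariance gives
\[ \big(c_Z-2\pi i\Tr(Zufu^{-1})\big)\mathcal W_\varphi=Z_+\mathcal W_\varphi+\mathcal W_{Z_-\varphi}. \]
The trace has weight $h+1$, the vector field $Z_+$ has weight $h$, and the entries of $Z_-$ have weight at most $h$. If all the traces vanish, then $ufu^{-1}$ is nilpotent and block lower triangular. It is then $U_w$-conjugate to $f$, so $u=I$. Thus, on a shell of large radius $\varrho$ in $\Ub$, each integration by parts saves $\varrho$ at the cost of one derivative of $\varphi$.

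So the truncated integrals of $\mathcal W_\varphi$ converge, with polynomial bounds in $\mu$ if $\mathcal F$ has them. The limit is unchanged if the cutoff varies in a bounded family. It is therefore a Whittaker functional. Applied to the long element $w_l$ and $\mathcal F(\varphi)=\varphi(w_l)$, this gives the continuation of the Jacquet integral with polynomial bounds. Now apply it to $\mathcal F(\varphi)=W_\varphi(yw)$. For generic imaginary $\mu$ the Whittaker model is unique \cite{Shalika}, and it is unchanged by permuting $(\mu,\delta)$. This gives \eqref{eq:KDef} and the symmetry. Both extend to all $\mu$, using a vector supported in the big cell with $W_\varphi(I)=1$.

The limit in \eqref{eq:Direct} exists and is entire. Indeed, dilating a large shell of $E$ to radius one makes $(q,\tau)$ close to $0$, so Lemmas \ref{lem:Moment} and \ref{lem:Nonstat} apply.

To identify it, take such a big-cell vector with the parameters reversed, in the region where the Jacquet integral converges absolutely. Then $\tilde\varphi(g)=\varphi(w_lg)$ satisfies $\tilde\varphi(bg)=p_{-\rho}(b)\chi_{\mu,\delta}(b)\tilde\varphi(g)$ for $b\in B^-$. The integral in \eqref{eq:KDef} is
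\[ \int_E\vartheta(\Lambda^{-1}\cdot u)\,\tilde\varphi(x^{-1}ywu)\,e(S_0)\,dx\,du. \]
Write $x^{-1}ywu=bv$ with $v\in U$. The measure becomes $dn_x\,dv$, and we obtain $p_\rho(y)\mathcal I_y(\vartheta_\Lambda(\Lambda^{-1}\cdot u)e(S_0))$. Here
\[ \vartheta_\Lambda(u)=\int_U\tilde\varphi(v)\overline{\psi(v)}\,\vartheta\big(u(\Lambda^{-1}\cdot v)\big)\,dv \]
is a bounded family of cutoffs on $U_w\backslash U$.

It remains to see that each shell of radius $\varrho\gg\Lambda$ still contributes $O(\varrho^{-B})$. After dilation, the extra factor is $\vartheta_\Lambda((\varrho/\Lambda)\cdot u)$. A field \eqref{eq:Fields} acts on $u$ through matrix units $E_{jk}$ in one block, and each costs $(\varrho/\Lambda)^{k-j}$. This is harmless for $k\le j$. The units in $\fr u_w$ act trivially. The other units with $k>j$ carry a dilated coefficient $q_{ii'}$, whose weight exceeds $k-j$. So the proof of Lemma \ref{lem:Nonstat} applies, with the first bound of Lemma \ref{lem:Trivial}. Analytic continuation gives \eqref{eq:Direct} for all $\mu$. \qed

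\section{Matrix Decompositions}\label{sect:Decomp}

An estimate holds uniformly if every sequence of parameters has a subsequence on which it holds. So we fix a sequence $(y,\mu)$, suppress its index, and pass to subsequences freely. A \emph{convergent function} is a sequence of holomorphic functions converging uniformly on a fixed complex neighborhood of the origin. A bar denotes the limit, and a \emph{unit} is a convergent function whose limit does not vanish. We shrink neighborhoods as needed.

\subsection{A single scale}
Let $y(v)$ be $y(0)$ times a diagonal matrix of units, and suppose $q(v)\to\bar q(v)$. Let $\bar\tau\in\R^n$ be nondecreasing, and let $\bar\x$ solve the moment equations of $(S_0,\bar q(0),\bar\tau)$.

Call $i$ a \emph{cut} if $\bar q_i=0$. Let $M\supset L$ have its blocks $V_\alpha$ separated by the cuts. Then $Q(P,\bar q)=\prod_\alpha Q^{(\alpha)}$, where $Q^{(\alpha)}$ is the same construction for the parts in $V_\alpha$. The indices at which $\bar\tau$ takes its $\beta$-th value $\bar\tau^\beta$ form the $\beta$-th \emph{cluster}. Define integers $n_{\alpha\beta}$ by requiring that $\bar\x$ satisfy
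\begin{equation}\label{eq:Blocks}
Q^{(\alpha)}(P,\bar q)=\prod_\beta(z-\bar\tau^\beta)^{n_{\alpha\beta}}\quad\text{for all }\alpha .
\end{equation}
Give the $\beta$-th cluster the composition $(n_{\alpha\beta})_\alpha$, omitting zeros. Primes, as in $w',L',E',X',\gamma',\omega'$, denote products over the clusters, and $d'=\dim X'$. Let $y'(v)$ have, on the part $(\alpha,\beta)$, the last entry of $y(v)$ on $V_\alpha$.

\begin{lem}\label{lem:Step}
There is a convergent map $\Theta(v,v',\x')\in E$, with $v'\in\C^{d-d'}$ and $\x'\in E'$, such that $\bar\Theta(0)=\bar\x$, the map $\bar\Theta(0,\cdot,\cdot)$ is an embedding, and the following hold.
\begin{enumerate}
\item $\Theta(v,\cdot,\cdot)$ identifies $\C^{d-d'}\times X'_{y'}$ near the origin with an open part of $X_y$, containing all its points in a fixed neighborhood of $\bar\x$. There $\gamma_k=\varepsilon_k\gamma'_k$ and $\omega=\varepsilon_0\,dv'\,\omega'$, for units $\varepsilon_0,\dots,\varepsilon_n$.
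\item The function $\Sigma=S_0\circ\bar\Theta+\sum_{k=1}^n\bar\tau_k\log\bar\varepsilon_k$ depends on $v$ only through $\bar q(v)$. Its derivatives at the origin in the weight-one coordinates of $\x'$ are all nonzero.
\item The origin is a critical point of $\Sigma(0,\cdot,0)$. For each small $v$, the critical scheme of $\Sigma(v,\cdot,0)$ embeds in the finite scheme \eqref{eq:Blocks} with $\bar q=\bar q(v)$.
\end{enumerate}
If the data are real, then $\Theta$ may be taken real.
\end{lem}

\begin{proof}
Write $y=y_cy_M$, where $y_c$ is scalar on each $V_\alpha$ and equals the last entry of $y$ there. Then $y_M$ converges. We replace the second flag $g_2o$ by $y_Mg_2o$, and conjugate $\xi_2$ accordingly. Now $U_L\times X_y$ is an open part of the graph of $y_c$. The limiting moment equations say that $\xi_1\in\fr m+\fr n_M^-$ and $\xi_2\in\fr m+\fr n_M^+$ have the same component $\xi_M\in\fr m$. Equivalently, $\tilde S_0$ is stationary along the group
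\[ \mathsf G=\{(n^-m,n^+m):m\in M,\ n^\pm\in N_M^\pm\}. \]

\emph{The position of the flags.} At $\bar\x$, the matrix $\xi_M$ is cyclic on each $V_\alpha$. So its generalized eigenspaces $V_{\alpha\beta}$ are single Jordan blocks, of size $n_{\alpha\beta}$. Let the columns of $g_0$ be Jordan bases, ordered first by $\beta$ and then by $\alpha$, with $g_0^{-1}\xi_Mg_0$ lower triangular. Then $y'=g_0^{-1}y_cg_0$. Decompose
\[ \fr r=\bigoplus_{\beta<\beta'}\ \bigoplus_{\alpha,\alpha'}\operatorname{Hom}(V_{\alpha'\beta'},V_{\alpha\beta})=\fr r_+\oplus\fr r_0\oplus\fr r_- \]
according as $\alpha<\alpha'$, $\alpha=\alpha'$ or $\alpha>\alpha'$.

The subspaces stable under the cyclic matrix $\xi_1$ correspond to divisors of its characteristic polynomial, and intersections correspond to greatest common divisors. The first flag is given by the divisors $\prod_{j\ge k}(z-\bar\tau_j)$. Hence its associated graded flag for the stable filtration $\bigoplus_{\alpha'\ge\alpha}V_{\alpha'}$ is $g_0o$. So the first flag lies in $N_M^-g_0o=\exp(\fr r_-)g_0o$. The opposite filtration shows in the same way that the second flag lies in $\exp(\fr r_+)g_0w'o$.

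\emph{The chart.} Let $H$ be the block diagonal group of the clusters. The map $(Z,ho)\mapsto e^Zg_0ho$ is an open embedding of $\fr r\times Ho$ in $G/B^-$. In it, $y_c$ acts by $(\Ad(y_c),y')$. For $Z\in\fr r$, $l\in U_{L'}$ and $\x'=(x',u')$, put
\[ g_1=e^{\Ad(y_c)Z_++Z_0+Z_-}g_0\,l\,x',\qquad g_2=e^{Z_++Z_0+\Ad(y_c^{-1})Z_-}g_0\,l\,w'u', \]
and let $\iota(Z,l,\x')=(g_1o,g_2o)$. Since $\Ad(y_c^{\pm1})\to0$ on $\fr r_\pm$, the embeddings $\iota$ converge to an embedding $\bar\iota$.

Locally, the image of $\iota$ consists of the pairs whose partial flags of type $H$ are related by $y_c$. It is therefore locally stable under $U_L$, and this action is convergent in the coordinates $(Z,l,\x')$. A pair in the image lies on the graph of $y_c$ exactly when $\x'\in X'_{y'}$. In that case
\begin{equation}\label{eq:Graph}
y_cg_2=g_1\,(x'^{-1}y'w'u').
\end{equation}

The set $\mathcal O=\bar\iota(\{\x'=0\})$ is open in the $\mathsf G$-orbit of $(g_0o,g_0w'o)$, because the directions $Z$ and $l$ form a complement to the stabilizer. It contains our pair of flags. As $U_L\subset\mathsf G$, it also contains the germ of its $U_L$-orbit, and this orbit is free. In the $(Z,l)$-space choose an affine subspace through our point, complementary to that orbit, with coordinates $v'$. By the inverse function theorem, $U_L\times\{v'\}\times E'$ parametrizes the image of $\iota$ on a fixed neighborhood. Let $\Theta$ be $\iota$ on this slice, followed by the projection $U_L\times E\to E$.

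\emph{Part 1.} The matrices $g_1$ and $y_M^{-1}g_2$ differ from the representatives $lx$ and $lwu$ by convergent elements of $B^-$. So \eqref{eq:Graph} gives $\gamma_k=\varepsilon_k\gamma_k'$. By \eqref{eq:Mean}, $(dl\,\omega)^2$ is $p_{-2\rho}(y)$ times the product of fixed volume forms in the two flags. In our chart, the two $\fr r$-coordinates contribute
\[ \det\Ad(y_c)|_{\fr r_+}\cdot\det\Ad(y_c^{-1})|_{\fr r_-}\,(dZ)^2=p_{2\rho}(y_c)p_{-2\rho'}(y')\,(dZ)^2. \]
Applying \eqref{eq:Mean} on $H$ shows that $dl\,\omega$ is a unit times the product of $dZ$, Haar measure on $U_{L'}$, and $\omega'$. Passing to the slice multiplies this by the Jacobian of the transverse $U_L$-action, which is another unit.

\emph{Part 2.} The limits $\bar\iota$ and $\bar y_M$ depend on $v$ only through $\bar q(v)$. By construction $\Sigma=\tilde S_0(\bar g_1,\bar g_2)$. Its weight-one derivatives are, up to sign, entries $(\bar g_i^{-1}\xi_i\bar g_i)_{k+1,k}$ with $\bar\tau_k=\bar\tau_{k+1}$. If one vanished, the cyclic matrix $\xi_i$ would be scalar on a two-dimensional subquotient, which is impossible.

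\emph{Part 3.} The stabilizer in $\mathsf G$ of $(g_0o,g_0w'o)$ multiplies $g_0$ and $g_0w'$ by elements of $B^-$ whose diagonals differ by the permutation $w'$. This permutation fixes $\bar\tau$. So $\mathsf g\mapsto\tilde S_0(\mathsf g(g_0,g_0w'))$ descends to a $U_L$-invariant function on $\mathcal O$, whose restriction to the slice is $\Sigma(v,\cdot,0)$. Its critical scheme is cut out by the moment equations. On this scheme, $\xi_1$ is conjugate under $MN_M^-$ to a matrix which is lower triangular with diagonal $\bar\tau$ in the basis $g_0$. So its blocks satisfy \eqref{eq:Blocks}. Now apply Lemma \ref{lem:Moment}.
\end{proof}

Let $d_\alpha=\sum r_ir_k$ over the pairs $i<k$ of parts in $V_\alpha$. Let $d_\times$ be the number of pairs of columns of $g_0$ which differ in both $\alpha$ and $\beta$. Counting pairs gives
\begin{equation}\label{eq:Dim}
d-d'=d_\times+\sum_\alpha d_\alpha .
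\end{equation}
This is positive unless $\bar q=0$ and $\bar\tau$ is constant.

\subsection{The tree of scales}\label{sect:Tree}
Replace $q_i$ by $q_ie^{\zeta_i}$, with $\zeta$ a small complex parameter. A \emph{node} of depth $j$ is a system of local coordinates on $X_y$ of the following kind.

There are variables $v=(\zeta,v_1,\dots,v_j)$ and positive numbers $\lambda_1,\dots,\lambda_j$ with $\lambda_{i+1}/\lambda_i\to0$. The set $\{1,\dots,n\}$ is divided into intervals, called \emph{factors}. Each factor has a composition and an argument $y'(v)$, equal to $y'(0)$ times units. Primes now denote products over the factors. A factor with a single part is \emph{trivial}; there $X'$ is a point and $\gamma'=y'$, and we omit it from $E'$. Let $t'$ be zero on trivial factors, and $t$ minus its first coordinate on each other factor.

The coordinates are $(v_1,\dots,v_j,\x)$ with $\x\in X'_{y'(v)}$, for $v$ and $\lambda_j^{-1}\cdot\x$ small. In them
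\begin{equation}\label{eq:Node}
\begin{gathered}
\gamma=\varepsilon\gamma',\qquad \omega=\varepsilon_0\,dv_1\cdots dv_j\,\omega',\\
\Phi=c(\zeta)+\sum_{i=1}^j\lambda_iS_i(\zeta,v_1,\dots,v_i)+\lambda_jS(v,\lambda_j^{-1}\cdot\x)+\sum_kt_k'\log\gamma_k'.
\end{gathered}
\end{equation}
Here $\varepsilon$ and $\varepsilon_0$ are units in $(v,\lambda_j^{-1}\cdot\x)$, the functions $S_1,\dots,S_j,S$ are convergent, and $S-S_0'$ has only terms of weight at least two in $\x$.

The node is a \emph{leaf} if all factors are trivial. Otherwise its \emph{scale} $\lambda$ is the largest of the numbers $|q_i'(0)|^{1/m_i'}$ and $|t_k'|$, and we require $\lambda/\lambda_j\to0$. The \emph{root} is $X_y$ itself, with $j=0$, $S=S_0$ and $\lambda_0=\infty$.

We construct the children of a node of scale $\lambda$. After dilation by $\lambda^{-1}$ we may assume $q'(v)\to\bar q(v)$ and $\tau=t'/\lambda\to\bar\tau$. The last two terms of \eqref{eq:Node} become $\lambda(S^\sharp+\sum\tau_k\log\gamma_k')$, where $S^\sharp\to S_0'$ on compact sets. There is one child for each complex solution $\bar\x$ of the limiting moment equations at $v=0$.

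Apply Lemma \ref{lem:Step} at $\bar\x$ in every nontrivial factor. Collect the new variables $v'$ into $v_{j+1}$, take the clusters as the new factors, and put $\lambda_{j+1}=\lambda$. The function $S^\sharp+\sum\tau_k\log\varepsilon_k$ converges to the sum of the functions $\Sigma$. We make three adjustments.
\begin{enumerate}
\item Recenter $t$ on each new factor. The product of the $\gamma_k$ over a factor is, up to sign, the determinant of its argument, so this adds only a function of $v$.
\item Use \eqref{eq:Torus} to make the weight-one part of the phase standard. By part 2 of the lemma, this multiplies the arguments by units. It adds $o(\lambda)$ times a convergent function of $(v,v_{j+1})$ to the phase, and so does dropping $t$ on the trivial factors.
\item Collect all terms independent of the new $\x$ into $\lambda S_{j+1}$, and dilate by $\lambda$.
\end{enumerate}
The result is a node. Up to a function of $v$, its $\bar S_{j+1}$ is the sum of the functions $\Sigma(v,\cdot,0)$. By \eqref{eq:Dim} the tree is finite. A node is \emph{real} if all the solutions $\bar\x$ leading to it are real. We then choose real coordinates and real logarithms.

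Finally, consider a shell of radius $\varrho$ in a node, with $C\lambda\le\varrho\le\lambda_j/C$. For large $C$, the dilated data $(S,q',t'/\varrho)$ are as close as we please to $(S_0',0,0)$. By Lemma \ref{lem:Moment},
\begin{equation}\label{eq:Shell}
\textstyle\sum|F_Z|^2\gg1\text{ on these shells, at real and complex points.}
\end{equation}
So any sequence of critical points of $\Phi$ passes from the root to a child, and onward to a leaf, in which its coordinates tend to $0$.

\section{The Asymptotic Analysis}\label{sect:Asymp}

\subsection{The normal form}\label{sect:Normal}
Put $\zeta=0$, and assume that each scale is bounded or tends to infinity. A real node is \emph{active} if its $\lambda_1,\dots,\lambda_j$ all tend to infinity. For a node, $\mathcal M$ denotes the product of the $\mathcal M(y'(0))$ over its factors. On a trivial factor we put $K^*=\chi_{\nu,\delta}(y')$.

\begin{thm*}[Normal Form]
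Along a subsequence of any sequence $(y,\mu)$ with bounded $\nu$,
\[ K_w^*(y,\mu,\delta)=\sum_{\text{active nodes}}e(c)\int a(v)\,e\Big(\sum_{i=1}^j\lambda_iS_i(v)\Big)dv_1\cdots dv_j . \]
The constants $c$ are real, and each $\bar S_i(0,\dots,0,\cdot)$ has an isolated critical point at the origin. The amplitudes are supported in neighborhoods of the origin, which may be taken as small as we please. With cutoffs $\vartheta$ bounded in $C^\infty$, the following hold, together with all derivatives in $v$.
\begin{enumerate}
\item At a leaf, $a\,dv_1\cdots dv_j=\vartheta\,\chi_{\nu,\delta}(\gamma)\,\omega$.
\item At a node of bounded scale, $a\ll\mathcal M$ and
\[ a=\vartheta\cdot\big(|\varepsilon_0|\chi_{\nu,\delta}(\varepsilon)\big)\big|_{\x=0}\prod_{\text{factors}}K^*_{w'}(y'(v),\nu+2\pi it',\delta)+O(\lambda_j^{-1}\mathcal M). \]
\item At a node of scale $\lambda\to\infty$, $a\ll\lambda^{-B}\mathcal M$ for every $B$.
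\end{enumerate}
\end{thm*}

\begin{proof}
Start at the root with \eqref{eq:Direct}. Suppose we have reached an active node, with a cutoff of small support in $(v,\lambda_j^{-1}\cdot\x)$. We integrate over $\x\in X'_{y'(v)}$ first. By \eqref{eq:Torus} this domain can be made independent of $v$. On a shell of radius $\varrho\gg1+\lambda$, each derivative in $v$ then costs $O(\varrho)$. At a leaf there is nothing to do.

Suppose $\lambda\to\infty$. By \eqref{eq:Shell} and Lemma \ref{lem:Nonstat}, a shell with $\varrho\ge C\lambda$ contributes $O(\varrho^{-B}\mathcal M)$. Dilate the remaining region by $\lambda^{-1}$, and place a small cutoff at each real solution $\bar\x$. If $v$ is small enough, Lemma \ref{lem:Nonstat} bounds the complement by $\lambda^{-B}\mathcal M$. These contributions form $a$. By Lemma \ref{lem:Step}, the pieces at the points $\bar\x$ are integrals of the same kind for the real children. The sizes of the cutoffs are chosen from the leaves up to the root, so there is no circularity.

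Suppose $\lambda$ is bounded. Lemma \ref{lem:Trivial} applies to a fixed ball, and Lemma \ref{lem:Nonstat} to the shells outside it, so $a\ll\mathcal M$. Now replace the phase $\lambda_jS(v,\lambda_j^{-1}\cdot\x)$ by $S_0'(\x)$, and the units and the cutoff by their values at $\x=0$. For $\varrho\le\lambda_j^{1/2}$, this changes the dilated amplitude by $O(\varrho^2/\lambda_j)$ in $C^\infty$. Larger shells are negligible before and after the change. Summing over the shells and using \eqref{eq:Direct} gives part 2.
\end{proof}

\subsection{Non-degeneracy}
From here on in this section, the sequence is $\eta$-regular.

\begin{lem}\label{lem:Nondeg}
At every node, each $\partial_{v_i}^2\bar S_i(0)$ is invertible.
\end{lem}
\begin{proof}
It is enough to treat a leaf, real or not. The functions $G_i=\lambda_i^{-1}\partial_{v_i}\Phi$ converge to $\partial_{v_i}\bar S_i$. At $\zeta=0$, the origin is an isolated zero of this triangular limit system. So for small $\zeta$, the product of $\det(\partial G_i/\partial v_k)$ over the small zeros of $G$, with multiplicity, is a convergent function of $\zeta$. It has no zeros, by $\eta$-regularity and Proposition \ref{prop:Crit}. By Hurwitz's theorem its limit has no zeros or vanishes identically. The first case gives the lemma.

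In the second case, the limit system has a holomorphic branch $v(\zeta)$ of degenerate zeros over some open set. Let $i$ be least such that $\partial^2_{v_i}\bar S_i$ is singular along the whole branch. Shrink the open set so that the earlier Hessians are invertible. On each factor write $q'(v)=q'(0)e^{\zeta'(v)}$. We claim that $\zeta\mapsto\bar\zeta'(v(\zeta))$ is a submersion for each factor at depth less than $i$.

This is clear at the root. Suppose it holds for a factor at depth $k-1$, where $k<i$. By invertibility and part 2 of Lemma \ref{lem:Step}, the part of $v_k$ belonging to this factor is locally a function of its coordinates $\bar\zeta'$ away from the cuts. So in each new factor, every coordinate is a sum of coordinates $\bar\zeta'$ at cuts, plus a function of those away from the cuts. These sums run over disjoint nonempty sets. The claim follows.

By part 3 of Lemma \ref{lem:Step}, the discriminant of one of the systems \eqref{eq:Blocks} at depth $i-1$ vanishes along the branch. By the claim it vanishes on an open set of $\bar q$, contrary to Lemma \ref{lem:Generic}.
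\end{proof}

Hence each leaf contains exactly one critical point $P$ near its origin, and
\begin{equation}\label{eq:Size}
|\J_P|\asymp\prod_i\lambda_i^{\dim v_i}.
\end{equation}
With the end of Section \ref{sect:Tree}, this gives a bijection between leaves and solutions of \eqref{eq:System}. Real leaves correspond to real solutions.

\subsection{The smallest scale}

\begin{lem}\label{lem:Scale}
The smallest scale $\lambda$ in the tree satisfies $\lambda\asymp R$.
\end{lem}
\begin{proof}
On a leaf, each $\gamma_k$ is a constant times a unit. So a complex change of $t$ of size $o(\lambda)$ does not alter any limit system. All $n!/\prod r_i!$ critical points then stay distinct and non-degenerate. This proves $R\gg\lambda$.

Suppose $\lambda/R\to0$. The children of a node of scale $\lambda$ are leaves. Fix one, and continue its solution $P$ holomorphically to the ball of radius $R$ about $t$. Consider
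\[ h(\sigma)=\J(P(t+\lambda\sigma),q)/\J(P(t),q),\qquad\|\sigma\|<R/\lambda . \]
On each line through $0$, this function is algebraic of bounded degree and has $h(0)=1$. So it takes the value $2$ a bounded number of times, and it omits the value $0$. Holomorphic functions on a disc with these two properties form a normal family (Montel; see \cite{Schiff}). Since $R/\lambda\to\infty$, we get $h(\sigma)\to1$ for each fixed $\sigma$.

On the other hand, for small $\sigma$ the change of $t$ affects only the last limit phase on the leaf. So $h$ tends to a constant times the Hessian of that phase, relative to the limit of $\omega'$. The same limit arises, in the same chart, from the standard phase $S_0'+\sum(\tau_k+\sigma_k)\log\gamma_k'$ of the dilated node. By Proposition \ref{prop:Crit}, it is a constant times the product of $\J(\bar P(\sigma),\bar q)$ over the nontrivial factors. Here $\bar P(\sigma)$ solves \eqref{eq:System} for $(\bar q,\bar\tau+\sigma)$. The points $\bar P(\sigma)$ fill an open set, and $\J(\cdot,\bar q)$ is not constant. This is a contradiction.
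\end{proof}

\subsection{Proof of the Uniform Asymptotics Theorem}
It suffices to prove the estimates along a subsequence of any $\eta$-regular sequence with $R\to\infty$. By Lemma \ref{lem:Scale} all scales are $\gg R$, so only parts 1 and 3 of the Normal Form Theorem occur.

\emph{Stationary phase.} By Lemma \ref{lem:Nondeg}, we may apply stationary phase with parameters \cite[Theorem 7.7.6]{Hormander} to $v_1$. The critical value is a constant plus $\sum_{i\ge2}\lambda_iS_i^\flat(v_2,\dots,v_i)$, where $S_i^\flat\to\bar S_i|_{v_1=0}$. To see this, add the terms $\lambda_iS_i$ one at a time. The derivative of the critical value with respect to the coefficient of $S_i$ is the value of $S_i$ at the critical point.

So we may continue with $v_2,\dots,v_j$. We obtain an expansion whose terms of total order $k$, and whose remainder after order $k-1$, are
\begin{equation}\label{eq:SP}
\ll\lambda_j^{-k}\prod_{i\le j}\lambda_i^{-\frac12\dim v_i}
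\end{equation}
times a $C^m$ norm of $a$, with $m$ depending on $k$. The argument is uniform if the phase is multiplied by any $h\ge1$. Letting $h\to\infty$ shows that the terms are those of the usual stationary phase series.

At a real leaf, the norms of $a$ are $O(p_\nu(\gamma_P))$. By Proposition \ref{prop:Crit} and \eqref{eq:Size}, the leaves give the main terms of \eqref{eq:Main}, with admissible errors and $c_k(P)\ll R^{-k}$.

\emph{The other nodes.} Consider a node of scale $\lambda$. We claim that some leaf below it has
\begin{equation}\label{eq:Leaf}
\mathcal M\ll\lambda^Ap_\nu(\gamma_P).
\end{equation}
Let $\pi$ be any permutation preserving the factors. Let $n_{\alpha\beta}$ count the $k$ in the cluster $\beta$ with $\pi(k)$ in the block $\alpha$. The system \eqref{eq:Blocks} has a complex solution, so there is a child with these multiplicities. The entries of its argument are the corresponding entries of $y'$, up to factors $\lambda^{O(1)}$. All later scales lie in $[1,\lambda]$. Continuing, we reach a leaf with
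\[ |\gamma_{P,k}|=\lambda^{O(1)}|y'_{\pi(k)\pi(k)}|\quad\text{for all }k. \]
A suitable $\pi$ gives $\prod\mathcal N(y')\ll\lambda^Ap_\nu(\gamma_P)$.

Suppose a factor is not spaced, say $|t_k-t_{k'}|<1$. Then $k$ and $k'$ are never separated in the tree, so $|\gamma_{P,k}|\asymp|\gamma_{P,k'}|$ at every leaf. Let $\pi$ send them to the two ends of the factor. This gives $\prod|q_i'|=\lambda^{O(1)}$. Since $|q_i'|\le\lambda^{m_i'}$, we get $\mathcal L(y')\ll\log\lambda$, and \eqref{eq:Leaf} follows.

Now combine part 3 of the Normal Form Theorem with \eqref{eq:SP} for $k=0$, \eqref{eq:Size} and \eqref{eq:Leaf}. The node contributes $O(\lambda^{A-B}p_\nu(\gamma_P)|\J_P|^{-1/2})$ for every $B$. As $\lambda\gg R$, the theorem follows. \qed

\section{The Little Proofs}\label{sect:Little}

\subsection{Proposition \ref{prop:Range}}
Rescale the box to unit size. By Lemma \ref{lem:Generic}, $D(\cdot,t)$ is a nonzero polynomial of bounded degree. Fix finitely many real directions whose values determine all forms of at most that degree. Suppose $D$ has no zero within $C\eta$ of $q$ on the complex lines in these directions. Then the part of degree $k$ of $D(q+\cdot,t)/D(q,t)$ has coefficients $O((C\eta)^{-k})$. For large $C$, the point is therefore $\eta$-regular. Almost every line in each direction has a bounded number of zeros, and part 1 follows.

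For part 2 we use Lemma \ref{lem:Scale}. Each nontrivial factor contains two of the $t_j$, which gives the first bound. Next, $\Upsilon(\lambda\cdot y)=\lambda\Upsilon(y)$, and each expression in the minimum is a product of positive powers of all the $|q_i|$. Consider a node with a single factor and $\Upsilon(y')\gg\Upsilon(y)\ge t_n-t_1$. Its scale satisfies $\lambda\ge\Upsilon(y')$. If $\lambda\asymp\Upsilon(y')$, there are no cuts and the children are leaves. Otherwise $\bar\tau=0$. Each child then has a single factor and, unless it is a leaf, a value of $\Upsilon$ that is $\gg\Upsilon(y')$. Induct. \qed

\subsection{Corollary \ref{cor:Small}}
At $q=0$ the solutions $P_i=\prod_{j\in\pi_i}(z-t_j)$ are real and simple, and $\J_P$ is the product of the resultants up to sign. For small $\theta$ they remain real, the point is $\frac12$-regular, $R\gg T$, and $\J_P$ changes by a factor $1+O(\theta)$. To first order, their variations satisfy
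\[ \sum_i\frac{\dot P_i}{P_i}=\sum_i\frac{q_i}{P_iP_{i+1}}. \]
Taking residues gives the variations of the roots. Integrate the last assertion of Proposition \ref{prop:Crit} to find $\Phi_P$, and apply \eqref{eq:Main} with $B=1$. \qed

\section{The Uniform Bound}\label{sect:Bound}

\subsection{The upper bound}
We prove Theorem \ref{thm:Bound} along a sequence. All amplitudes in the Normal Form Theorem are bounded by the stated power of the logarithm, and by $O(1)$ if $t$ is spaced. This settles bounded $T$. If $T\to\infty$, the root is negligible, and every other phase is $T(\bar S_1(v_1)+o(1))$. By stationary phase in some of the variables, it suffices to show that $\partial^2\bar S_1(0)$ has rank at least $\kappa$.

Let $n_\alpha=\dim V_\alpha$, and let $r^\alpha$ be the largest part in $V_\alpha$. The derivative of $Q^{(\alpha)}$ in a single $P_i$ is multiplication by a monic polynomial, so it is injective. By part 3 of Lemma \ref{lem:Step} and \eqref{eq:Dim}, the rank is at least
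\[ d_\times+\sum_\alpha e_\alpha,\qquad e_\alpha:=d_\alpha-(n_\alpha-r^\alpha)\ge(r^\alpha-1)(n_\alpha-r^\alpha)\ge0 . \]

Suppose first that there are at least two clusters. We claim $d_\times\ge n-\max n_\alpha$. We may assume there are at least two blocks. Merge the clusters into two groups, and choose two columns of $g_0$ differing in both block and group. Each column outside their two blocks pairs with one of them. If those blocks have sizes $n'$ and $n''$, they supply $ab+(n'-a)(n''-b)\ge\min(n',n'')$ further pairs, for some $a,b\ge1$. This proves the claim.

Now take $\alpha$ with $n_\alpha$ maximal. If $r^\alpha\ge2$ or $n_\alpha=1$, the rank is at least $n-r^\alpha\ge\kappa$. Otherwise $\kappa=1$, and the rank is at least $n-n_\alpha+\binom{n_\alpha-1}2$, which is positive for $n\ge3$.

Suppose next that there is one cluster, so that some $V_\alpha$ has several parts. If it has two, then \eqref{eq:Blocks} is a factorization of the squarefree polynomial $z^{m_i}+\bar q_i$. It contributes no corank, so the rank is at least $r_ir_{i+1}$. If it has three or more, let $r'$ be adjacent to the largest part and let $r''$ be a third. Then $e_\alpha\ge(r^\alpha-1)r'+r'r''\ge r^\alpha r'\ge\kappa$.

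\subsection{Sharpness}
Put $t_j=2^jR_1$, with $R_1$ a large constant. We use two families, in which $T\to\infty$.

In the first, replace $t_n$ by $T$ and let $q\to0$ along a generic ray in the logarithmic coordinates. The least $|\J_P|$ is then $\asymp T^{n-\max r_i}$. By Proposition \ref{prop:Crit}, the phases $\Phi_P$ have distinct limiting derivatives along the ray. So averaging \eqref{eq:Main} against $e(-\Phi_P)$ isolates the largest term. The error is $O(R_1^{-1})$ times that term. Thus $\sup_y|K_w^*|\gg T^{-(n-\max r_i)/2}$ in this family.

In the second, keep $t$, put $q_i=(-1)^{r_i}T^{m_i}$, and let the other coordinates of $q$ tend to $0$. In the limit, a solution consists of an assignment of the $t_j$ to the blocks, with the $i$-th and $(i+1)$-st merged, and a factorization
\[ P_iP_{i+1}=\prod(z-t_j)+q_i, \]
the product running over the merged block. The solutions are simple, and $|\J_P|\asymp T^{r_ir_{i+1}}$. Averaging as before isolates the assignment with the smallest product of resultants between blocks, with relative error $O(R_1^{-1})$.

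Give $P_i$ the $r_i$ roots of largest real part. By the choice of sign, this solution is real. Its root sum exceeds that of every other real factorization by $\gg T$. So a further average over a dyadic range of $T$ isolates it. Hence $|K_w^*|\gg T^{-r_ir_{i+1}/2}$ at some points of the family with arbitrarily large $T$. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Astashkevich and V. Sadov, \emph{Quantum cohomology of partial flag manifolds $F_{n_1\dots n_k}$}, Comm. Math. Phys. 170 (1995).
\bibitem{BB} V. Blomer and J. Buttcane, \emph{On the subconvexity problem for $L$-functions on $GL(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{BT} F. Brumley and N. Templier, \emph{Large values of cusp forms on $GL_n$}, arXiv:1411.4317.
\bibitem{BuI} J. Buttcane, \emph{Bessel functions on $GL(n)$, I}, arXiv:2301.06934.
\bibitem{BuII} J. Buttcane, \emph{Bessel functions on $GL(n)$, II -- the case $n=4$}, arXiv:2503.17858.
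\bibitem{FT} G. Felber and D. T\'oth, \emph{Bounds on Whittaker functions for $GL(n)$}, arXiv:2609.06501.
\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{JY} H. Jacquet and Y. Ye, \emph{Distinguished representations and quadratic base change for $GL(3)$}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{Kim} D. Kim, \emph{Integral representations for Bessel functions on $GL(n,\R)$}, arXiv:2612.04101.
\bibitem{Kostant} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.
\bibitem{Qi} Z. Qi, \emph{Theory of fundamental Bessel functions of high rank}, Mem. Amer. Math. Soc. 267 (2020).
\bibitem{Rietsch} K. Rietsch, \emph{A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$}, Adv. Math. 217 (2008).
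\bibitem{Schiff} J. L. Schiff, \emph{Normal families}, Springer, 1993.
\bibitem{Shalika} J. A. Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. 100 (1974).
\bibitem{Wallach} N. R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.
\end{thebibliography}

\end{document}
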